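\documentclass[12pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{booktabs}
\usepackage{enumitem}
\usepackage{natbib}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\supp}{supp}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{When is zero-sum thinking cheap?\\ A sharp threshold in large positive-sum games}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how much maximin play costs, relative to Nash equilibrium, in a typical large game. Each player has $n$ actions, and pay-offs are Gaussian with correlation $\rho$ across players. Some outcome then pays everyone an amount of order $\sqrt{\log n}$. Our main theorem shows that for every $\rho<0$ and any fixed number of players, with high probability no Nash equilibrium pays anyone more than $O(n^{-1/2})$. For two players we also find the exact asymptotic pay-offs of mutual maximin and mutual minimax. If $\rho<0$, the surplus of every Nash equilibrium is within a constant factor of the maximin surplus. If $\rho\ge0$, the best equilibrium is better by a factor of order $\sqrt{n\log n}$. This disproves the replica prediction of Berg (2000), which puts the divergence of the best equilibrium pay-off at $\rho\approx-0.58$. When $\rho<0$, any fixed cost of best responding lets maximin players take over a population of best responders, whichever equilibria the latter select. \textit{JEL}: C72, C73, D81
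\end{abstract}

\section{Introduction}

Many people regard social life as a contest in which one side's gain is another's loss \citep{chinoy}. \citet{hs} ask what this outlook costs someone who acts on it by playing maximin in games that are not zero-sum. They show that it need not cost anything. Once one player has two actions and the other has three, there is an open set of games in which mutual maximin Pareto dominates every Nash equilibrium. The opposite ranking also holds on an open set. Two questions therefore remain. How large is the damage in a typical game? And what feature of the environment decides whether it is large enough for selection to remove the rule?

We answer both questions in the standard model of a large game with correlated interests. There are $d$ players with $n$ actions each. Pay-offs are standard normal and independent across outcomes, and any two players' pay-offs at the same outcome have correlation $\rho$. Except in the exactly zero-sum case, such a game has outcomes that pay every player an amount of order $\sqrt{\log n}$, while security levels tend to zero. Large mutual gains are thus available.

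Our main result is that Nash behaviour obtains almost none of these gains when $\rho$ is negative, however slightly. Let $R(x)$ be the total amount that the players could gain by unilateral deviations from a mixed profile $x$. With high probability, every profile satisfies
\begin{equation*}
|u_i(x)|\le C\bigl(R(x)+n^{-1/2}\bigr)\qquad\text{for every player }i
\tag{a}
\end{equation*}
(Theorem~\ref{thm:main}). In particular, every Nash equilibrium pays at most $C/\sqrt n$. By contrast, when $\rho>0$ the outcome with the highest total pay-off is itself an equilibrium.

Our second set of results concerns two players. For an explicit $\mu(\rho)>0$, the maximin profile $x^M$ and the minimax profile $x^m$ satisfy
\begin{equation*}
\sqrt n\,u_i(x^M)\to\mu(\rho),\qquad \sqrt n\,u_i(x^m)\to-\mu(\rho)
\tag{b}
\end{equation*}
(Theorem~\ref{thm:rules}). From the second limit we deduce a lower bound on total equilibrium pay-offs that matches (a) (Theorem~\ref{thm:price}). Table~\ref{tab:summary} collects the conclusions.

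\begin{table}[htbp]
\centering
\begin{tabular}{lcc}
\toprule
 & $-1<\rho<0$ & $0\le\rho<1$\\
\midrule
Best outcome & $\Theta(\sqrt{\log n})$ & $\Theta(\sqrt{\log n})$\\
Best correlated equilibrium & $\Theta(\sqrt{\log n})$ & $\Theta(\sqrt{\log n})$\\
Best Nash equilibrium & $\Theta(1/\sqrt n)$ & $\Theta(\sqrt{\log n})$\\
Mutual maximin & $\sim\mu(\rho)/\sqrt n$ & $\sim\mu(\rho)/\sqrt n$\\
Mutual minimax & $\sim-\mu(\rho)/\sqrt n$ & $\sim-\mu(\rho)/\sqrt n$\\
\bottomrule
\end{tabular}
\caption{Average pay-off of the two players in a typical $n\times n$ game}
\label{tab:summary}
\end{table}

These results bear on three strands of the literature.

First, there is the study of random games. \citet{rs} showed in this model that the number of \emph{pure} equilibria changes its behaviour at $\rho=0$: such equilibria disappear under negative correlation. That leaves open what the mixed equilibria pay. For two players and $\rho=0$, their expected number is exponential in $n$ \citep{mb}, and with high probability one of them uses at most two actions per player \citep{bvv}. For correlated pay-offs, the closest work is the statistical mechanics of \citet{bw} and \citet{berg}. Berg (Section IV.A) predicts that the highest equilibrium pay-off, in units of $n^{-1/2}$, diverges at $\rho\approx-0.58$. Above that value there should be exponentially many equilibria with arbitrarily large rescaled pay-offs, which use arbitrarily small fractions of the actions. Inequality (a) and its companion bound on supports rule this out for every $\rho<0$. The threshold is zero. In the exactly zero-sum case much more is known: see \citet{be}, \citet{cm} and \citet{zhou}. The limits in (b) require the joint behaviour of the solutions of two correlated zero-sum games.

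Second, \citet{harsanyi} calls a game unprofitable if equilibrium offers the players no more than they can guarantee. He recommends maximin in such games, and \citet{am} discuss the same conflict between equilibrium and security. Examples of this kind are usually small and special. Inequality (a) shows that, up to a vanishing error, unprofitability is typical of large games with negatively correlated interests.

Finally, \citet{alchian} and \citet{friedman} argue that competition weeds out rules that do not maximise. \citet{hs} dispute this for maximin. We identify conditions under which each side is right (Theorem~\ref{thm:selection}). If $\rho<0$, the advantage of best responders over maximin players tends to zero, uniformly over population shares and equilibria. Any fixed cost of reasoning then reverses it. If $\rho>0$, best responders who coordinate on the efficient equilibrium drive maximin out.

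Section~\ref{sec:rules} describes the rules and the environment, and Section~\ref{sec:ill} illustrates the mechanism. Section~\ref{sec:setup} gives the setup, Section~\ref{sec:results} states the results, and Section~\ref{sec:conclusion} concludes. The main proofs are in the Appendix.

\section{Decision rules and environments}
\label{sec:rules}

We follow \citet{hs} in associating zero-sum thinking with two rules. A maximin player maximises her own worst pay-off. A minimax player minimises her opponent's best pay-off. The rules agree in a zero-sum game, but (b) shows that they perform very differently elsewhere.

To say how damaging a rule is, we need a distribution over games. A natural one-parameter family comes from splitting a two-player game into a common-interest part and a zero-sum part, as in \citet{kk}:
\[
(u_1,u_2)=(\bar u,\bar u)+(z,-z),\qquad \bar u=\frac{u_1+u_2}2,\quad z=\frac{u_1-u_2}2 .
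\]
Draw the entries of $\bar u$ and $z$ independently from centred normal distributions with variances $(1+\rho)/2$ and $(1-\rho)/2$. This gives our model. Thus $\rho<0$ says that the zero-sum part varies more than the common-interest part. It does not say that the game is close to zero-sum. At $\rho=-0.01$ the two parts are almost equally large.

Our benchmark is the whole Nash equilibrium set. When we find that zero-sum thinking costs little, this holds even if Nash players can always compute their best equilibrium and coordinate on it.

\section{Some illustrations}
\label{sec:ill}

This section is informal, and the proofs do not rely on it.

Our first illustration is Harsanyi's unprofitable game, as reported by \citet{hs}. Its two parts are shown beside it.
\[
\begin{array}{c@{\qquad\quad}c@{\qquad\quad}c}
\begin{pmatrix}3,1&0,2\\1,4&2,0\end{pmatrix}&
\bar u=\begin{pmatrix}2&1\\2.5&1\end{pmatrix}&
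z=\begin{pmatrix}1&-1\\-1.5&1\end{pmatrix}
\end{array}
\]
The variance of $z$ across cells is about three times that of $\bar u$, so the players' pay-offs are negatively correlated. In a small game this is only suggestive.

Our second illustration shows why the sign matters in a large game. Suppose each of two players mixes evenly over $k$ actions, with $k$ much smaller than $n$. The best of the roughly $n^{2k}$ such profiles has an average pay-off of about $\sqrt{2(1+\rho)(\log n)/k}$. The best of a player's $n$ replies pays about $\sqrt{2(\log n)/k}$. If $\rho<0$, the profile cannot pay both players as much as they would get by deviating.

Our third illustration shows why this comparison is not enough. Let each player put a small weight $\varepsilon$ on her first action. Let her spread the rest over many actions, chosen to have high $\bar u$ against the opponent's first action. The average pay-off is about $2\varepsilon\sqrt{(1+\rho)\log n}$, while the best unused action pays about $\varepsilon\sqrt{2\log n}$. The former is larger as soon as $\rho>-1/2$. This profile is not an equilibrium, but the reason is different: the first action now pays far more than the others in use. A general strategy may place weights on many scales at once. The main step in our proof finds, for every profile, a scale at which the equilibrium conditions are inconsistent.

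\section{Setup}
\label{sec:setup}

Fix $d\ge2$ and $-1/(d-1)<\rho<1$. Each player has the action set $[n]=\{1,\dots,n\}$.

\begin{definition}[Random game]
For each $a\in[n]^d$, the vector $(u_1(a),\dots,u_d(a))$ is centred Gaussian with unit variances and pairwise correlations $\rho$. These vectors are independent across $a$.
\end{definition}

An event holds \emph{with high probability} (w.h.p.) if its probability tends to one as $n\to\infty$. Constants may depend on $d$ and $\rho$ but not on $n$. We extend each $u_i$ multilinearly to $(\R^n)^d$, which covers mixed profiles. We write $\|\cdot\|$ for the Euclidean norm and $\|\cdot\|_1$ for the sum of absolute values. Positive and negative parts, $z_+=\max\{z,0\}$ and $z_-=\max\{-z,0\}$, are taken coordinatewise.

\begin{definition}[Regret and equilibrium]
The \emph{regret} of a mixed profile $x$ is
\[
R(x)=\sum_{i=1}^d\Bigl[\max_{a_i}u_i(a_i,x_{-i})-u_i(x)\Bigr].
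\]
The profile is a \emph{Nash equilibrium} if $R(x)=0$.
\end{definition}

\begin{definition}[Maximin and minimax]
Player $i$'s \emph{security level} is $v_i=\max_{x_i}\min_{a_{-i}}u_i(x_i,a_{-i})$. A maximiser $x_i^M$ is a \emph{maximin strategy}. For $d=2$, a \emph{minimax strategy} $x_i^m$ minimises $\max_{a_{-i}}u_{-i}(x_i,a_{-i})$.
\end{definition}

For $d=2$ we write $u_1(x)=x_1^\top Ax_2$ and $u_2(x)=x_1^\top Bx_2$.

\subsection{Basic facts}

Let $\bar u=\frac1d\sum_iu_i$. Its entries have variance $\tau^2=(1+(d-1)\rho)/d$. The residuals $u_i-\bar u$ are uncorrelated with $\bar u$, and hence independent of it. Let $a^*$ be the pure profile that maximises $\bar u$.

\begin{remark}[Mutual gains are large]
\label{rem:surplus}
For every $i$, $u_i(a^*)/\sqrt{\log n}\to\sqrt{2(1+(d-1)\rho)}$ in probability. Indeed, $\bar u(a^*)$ is the largest of $n^d$ independent $N(0,\tau^2)$ variables, and the residuals at $a^*$ are bounded in probability.
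\end{remark}

\begin{remark}[Security levels are small]
\label{rem:security}
W.h.p.\ $|v_i|\le\sqrt{2d(\log n)/n}$. To see this, let either player $i$ or all her opponents mix uniformly, and use a union bound. For $d=2$, \citet[Theorem 3.1]{cm} prove that $nv_i$ is bounded in probability. We use only the consequence that $\sqrt n\,v_i\to0$ in probability. A matrix game with independent standard normal entries almost surely has unique optimal strategies (their Proposition 2.1), so $x^M$ and $x^m$ are well defined for $d=2$. Finally, every Nash equilibrium pays player $i$ at least $v_i$, since she could switch to maximin.
\end{remark}

\section{Results}
\label{sec:results}

\subsection{The threshold for profitable equilibria}

\begin{theorem}[Regret bounds pay-offs]
\label{thm:main}
Let $d\ge2$ and $\rho<0$. There is a constant $C$ such that w.h.p., for every mixed profile $x$ and every player $i$,
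\[
|u_i(x)|\le C\bigl(R(x)+n^{-1/2}\bigr).
\]
If $d=2$, then on the same event $\|x_i\|\le C\bigl(R(x)+n^{-1/2}\bigr)$.
\end{theorem}
\noindent\emph{Proof.} See Appendix~\ref{app:threshold}.

The bound holds for all profiles at once, so it covers any method of selecting an exact or approximate equilibrium. It is also robust. Suppose that every pay-off is changed by at most $\delta$, in any way, after the game is drawn. An equilibrium of the new game has regret at most $2d\delta$ in the old one, so it pays $O(\delta+n^{-1/2})$.

\begin{corollary}[Asymptotic unprofitability]
\label{cor:unprofitable}
Let $\rho<0$. There is a constant $C$ such that w.h.p.\ every Nash equilibrium $x^N$ satisfies
\[
0\le u_i(x^N)-v_i\le C\sqrt{(\log n)/n}\qquad\text{for every }i.
\]
If $d=2$, then in addition $u_i(x^N)-v_i\le C/\sqrt n$ and $|\supp(x_i^N)|\ge n/C$ for both players.
\end{corollary}
\noindent\emph{Proof.} See Appendix~\ref{app:threshold}.

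Thus a zero-sum thinker guarantees, up to a vanishing error, what she would get in her favourite equilibrium. The statement about supports shows that the two-action equilibria of \citet{bvv} do not survive any fixed negative correlation. A search through all supports in order of size must then examine exponentially many candidates. This is consistent with the difficulty that \citet{pns} report for such games.

The other side of the threshold follows from known ideas, and we record it for comparison.

\begin{proposition}[Non-negative correlation]
\label{prop:positive}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $\rho>0$, there is $c>0$ such that w.h.p.\ every unilateral deviation from $a^*$ to another action loses at least $c\sqrt{\log n}$. In particular, $a^*$ is a Nash equilibrium.
\item If $\rho=0$ and $d=2$, then w.h.p.\ some Nash equilibrium pays both players at least $\frac12\sqrt{\log n}$.
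\end{enumerate}
\end{proposition}
\noindent\emph{Proof.} See Appendix~\ref{app:threshold}.

\subsection{The cost of zero-sum thinking}

For the rest of this section there are two players. As \citet{hs} stress, what maximin earns can exceed what it guarantees. To compute what it earns, define
\[
J(c)=\frac{\sqrt{1-c^2}+c\,(\pi-\arccos c)}{\pi},\qquad -1\le c\le1 .
\]
We have $J(-1)=0$, $J(1)=1$ and $0<J'\le1$ on $(-1,1]$. Hence the equation $q=J(-\rho q)$ has a unique solution $q(\rho)$ in $[0,1]$, and it is positive. Put
\[
\mu(\rho)=\frac{\pi}{\sqrt2}\,(1+\rho)\,q(\rho).
\]
For example, $\mu(0)=1/\sqrt2$.

\begin{theorem}[Pay-offs of the zero-sum rules]
\label{thm:rules}
Let $d=2$ and $-1<\rho<1$. For both players, in probability,
\[
\sqrt n\,u_i(x^M)\to\mu(\rho)\qquad\text{and}\qquad\sqrt n\,u_i(x^m)\to-\mu(\rho).
\]
\end{theorem}
\noindent\emph{Proof.} See Appendix~\ref{app:rules}.

We compare a profile with mutual maximin through the ratio of their surpluses over the security levels,
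\[
\Gamma(x)=\frac{u_1(x)+u_2(x)-v_1-v_2}{u_1(x^M)+u_2(x^M)-v_1-v_2}.
\]
The denominator is positive w.h.p. Adding constants to the players' pay-offs leaves the ratio unchanged.

\begin{theorem}[Cost of zero-sum thinking]
\label{thm:price}
Let $d=2$. There are constants $c,C>0$ for which the following hold w.h.p.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $-1<\rho<0$, every Nash equilibrium $x^N$ satisfies $c\le\Gamma(x^N)\le C$.
\item If $0\le\rho<1$, the largest value of $\Gamma$ at a Nash equilibrium lies between $c\sqrt{n\log n}$ and $C\sqrt{n\log n}$.
\end{enumerate}
\end{theorem}
\noindent\emph{Proof.} See Appendix~\ref{app:rules}.

In case (i), two players who ignore each other's pay-offs obtain at least a fixed fraction of the surplus available to two fully informed and perfectly coordinated Nash players. Both pairs miss almost all of the possible gains. A mediator could recover a constant fraction of those gains, as we show in Appendix~\ref{app:supp}.

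\subsection{The selection theorem}

Consider a large population whose members are matched at random and assigned roles by a coin toss. A share $\alpha$ play maximin. The others best respond to the population as a whole. If they use the profile $x$, the average strategy in role $i$ is $\bar x_i=\alpha x_i^M+(1-\alpha)x_i$.

\begin{definition}[Population equilibrium]
A profile $x$ is an \emph{$\alpha$-equilibrium} if $x_i$ is a best response to $\bar x_{-i}$ for both $i$. The \emph{advantage} of the best responders is
\[
\Delta(\alpha,x)=\frac12\sum_{i=1}^2\bigl[u_i(x_i,\bar x_{-i})-u_i(x_i^M,\bar x_{-i})\bigr].
\]
\end{definition}

Such an equilibrium exists by Nash's theorem. In the spirit of \citet{conlisk}, let the information and reasoning needed to best respond carry a cost $\kappa$. The replicator equation is then
\begin{equation}
\dot\alpha=\alpha(1-\alpha)\bigl[\kappa-\Delta(\alpha,x)\bigr],
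\label{eq:replicator}
\end{equation}
where at each time $x$ is some $\alpha$-equilibrium.

\begin{theorem}[Selection]
\label{thm:selection}
Let $d=2$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Let $\rho<0$. There is a constant $C$ such that w.h.p.\ $\Delta(\alpha,x)\le C\sqrt{(\log n)/n}$ for every $\alpha\in[0,1]$ and every $\alpha$-equilibrium $x$. If $\kappa$ exceeds this bound, every solution of \eqref{eq:replicator} with $\alpha(0)>0$ converges to $1$.
\item Let $\rho>0$ and fix $\alpha_0<1$. W.h.p., for every $\alpha\le\alpha_0$, the profile $a^*$ is an $\alpha$-equilibrium and $\Delta(\alpha,a^*)\ge(1-\alpha_0)\sqrt{\log n}$. If $\kappa$ is below this bound and the best responders play $a^*$, every solution with $\alpha(0)\le\alpha_0$ converges to $0$.
\end{enumerate}
\end{theorem}
\noindent\emph{Proof.} See Appendix~\ref{app:selection}.

Any fixed $\kappa>0$ meets both conditions when $n$ is large. Part (i) says that selection against maximin is weak enough for a small cost to reverse it. It does not say that maximin would beat other cheap rules.

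\begin{remark}[Fixed Nash types]
The evolutionary comparison in \citet{hs} uses types who always play a given Nash strategy. If $\rho<0$, then w.h.p.\ all Nash and maximin strategies have norm $O(n^{-1/2})$, by Theorem~\ref{thm:main} and Lemma~\ref{lem:stability} below. The operator norms of $A$ and $B$ are $O(\sqrt n)$. So every pay-off in the induced game between these types is $O(n^{-1/2})$, and a cost of that order is enough for maximin to prevail.
\end{remark}

\section{Conclusion}
\label{sec:conclusion}

In large Gaussian games, the damage done by zero-sum thinking is governed by the sign of the correlation between the players' interests. The availability of mutual gains does not settle the matter. When conflict outweighs common interest, by however little, Nash behaviour misses those gains just as maximin does. When common interest outweighs conflict, an equilibrium captures them in full.

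The results have limits. They are asymptotic, and the constant in our proof of Theorem~\ref{thm:main} is very large, especially for $\rho$ near zero. They use the Gaussian distribution: if pay-offs take finitely many values and all players can receive their top value together, a large game has an efficient pure equilibrium whatever the correlation. We have also not determined the limit of the best equilibrium's $\Gamma$ for $\rho<0$, or the width of the transition around zero.

\appendix

\section{Proofs for the main theorems}

\subsection{Preliminary lemmas}

For a compact set $V$ in a Euclidean space, let $w(V)=\E\max_{v\in V}\langle g,v\rangle$, where $g$ is a standard Gaussian vector. We use the following standard facts; see \citet{lt}.

\begin{itemize}
\item \emph{Concentration.} A $1$-Lipschitz function of a standard Gaussian vector has variance at most $1$. It exceeds its mean by $t$ with probability at most $e^{-t^2/2}$, and likewise for the lower tail. This applies to a supremum of linear functions with variances at most $1$.
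\item \emph{Sudakov--Fernique.} If the increments of one centred Gaussian process have variances no larger than those of another, its expected supremum is no larger.
\item \emph{Gordon's inequality} \citep{gordon}. Let the matrix $H$, the vectors $g,g'$ and the scalar $g_0$ have independent standard normal entries. For compact $V,Z$ and continuous $\psi$,
\begin{multline*}
\E\min_{v\in V}\max_{z\in Z}\bigl[z^\top Hv+g_0\|z\|\|v\|+\psi(v)\bigr]\\
\ge\E\min_{v\in V}\max_{z\in Z}\bigl[\|v\|\langle g,z\rangle+\|z\|\langle g',v\rangle+\psi(v)\bigr].
\end{multline*}
\item An $n\times n$ standard Gaussian matrix has operator norm at most $3\sqrt n$ w.h.p.
\end{itemize}

\begin{lemma}[Gaussian comparisons]
\label{lem:comparison}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item Let $V_1,\dots,V_l$ be compact subsets of unit balls, and let $V=\{v_1\otimes\dots\otimes v_l:v_j\in V_j\}$. Then $w(V)\le\sqrt l\sum_jw(V_j)$.
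\item Let $Z$ be a compact set of unit vectors and $V$ a compact subset of a unit ball. Then
\[
F=\min_{v\in V}\Bigl[\max_{z\in Z}z^\top Hv-w(Z)\|v\|\Bigr]
\]
is a $1$-Lipschitz function of $H$, and $\E F\ge-w(V)-2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Changing one factor at a time gives $\|\bigotimes_jv_j-\bigotimes_jv_j'\|^2\le l\sum_j\|v_j-v_j'\|^2$. Part (i) follows by Sudakov--Fernique. For (ii), apply Gordon's inequality with $\psi(v)=-w(Z)\|v\|$. Its left side is at most $\E F+1$. Its right side is at least $-\E|\max_z\langle g,z\rangle-w(Z)|-w(V)\ge-1-w(V)$. The Lipschitz property holds because $\|z\|\|v\|\le1$.
\end{proof}

For real $0<k\le dn$, define
\[
\theta(k)=\sqrt{2\log(edn/k)} .
\]
This function is decreasing and exceeds $1$. The function $k\theta(k)^2$, extended by $0$ at $k=0$, is concave. For integer $k$ we have $\binom{dn}{k}\le e^{k\theta(k)^2/2}$. By dominated convergence, for each fixed $c>0$,
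\begin{equation}
\sum_{k=1}^{dn}e^{-ck\theta(k)^2}\to0\qquad(n\to\infty).
\label{eq:sum}
\end{equation}
For an integer $\ell\in[n]$, let $S_\ell=\{\xi\in\R^n:\xi\ge0,\ \|\xi\|\le1,\ \|\xi\|_1\le\sqrt\ell\}$. Put $C_1=2d^{3/2}+3$.

\begin{lemma}[Pay-offs and best responses]
\label{lem:br}
For every $\eta\in(0,1)$ there is $\varepsilon>0$ such that w.h.p.\ the following hold for all $i$, all $\ell\in[n]$ and all $\xi_1,\dots,\xi_d\in S_\ell$:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $|u_i(\xi)|\le C_1\sqrt\ell\,\theta(\ell)$;
\item if $\ell\le\varepsilon n$, then $\max_{a_i}u_i(a_i,\xi_{-i})\ge\theta(\ell)\bigl(\prod_{j\ne i}\|\xi_j\|-\eta\bigr)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\theta=\theta(\ell)$. For $\xi\in S_\ell$ we have $\langle g,\xi\rangle\le\theta\sqrt\ell+\|(g-\theta)_+\|$. Also $\E\|(g-\theta)_+\|^2\le ne^{-\theta^2/2}\le\ell$. Hence $w(S_\ell)\le2\sqrt\ell\,\theta$. By Lemma~\ref{lem:comparison}(i), a product of at most $d$ copies of $S_\ell$ has width at most $2d^{3/2}\sqrt\ell\,\theta$. Part (i) follows from concentration for $\pm u_i$, with deviation $\sqrt\ell\,\theta$, and \eqref{eq:sum}.

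For (ii), choose an integer $L\ge(2C_1/\eta)^2$ and take $\varepsilon\le1/L$. Put $k=L\ell$. Let $Z$ consist of the indicator vectors of $k$-element subsets of $[n]$, divided by $\sqrt k$. Then $w(Z)/\sqrt k$ is the expected mean of the $k$ largest of $n$ standard normal variables. Splitting these into $k$ groups shows that it is at least the expected maximum of $\lfloor n/k\rfloor$ such variables. That expectation is $(1+o(1))\theta$ as $\ell/n\to0$. We may therefore choose $\varepsilon$ so that $w(Z)/\sqrt k\ge(1-\eta/2)\theta$ whenever $\ell\le\varepsilon n$.

Regard $u_i$ as an $n\times n^{d-1}$ matrix $H$, and let $V$ be the product of $d-1$ copies of $S_\ell$. By Lemma~\ref{lem:comparison}(ii), concentration and \eqref{eq:sum}, w.h.p.\ $F\ge-C_1\sqrt\ell\,\theta$ for every $i$ and every $\ell\le\varepsilon n$. For $v=\bigotimes_{j\ne i}\xi_j$ it follows that
\[
\max_{a_i}(Hv)_{a_i}\ge\frac{\max_{z\in Z}z^\top Hv}{\sqrt k}\ge\Bigl(1-\frac\eta2\Bigr)\theta\|v\|-\frac{C_1\theta}{\sqrt L}\ge\theta\,(\|v\|-\eta).\qedhere
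\]
\end{proof}

A \emph{test} is a list $T=(T_1,\dots,T_d)$ of real arrays on $[n]^d$. Its value is $\langle T,u\rangle=\sum_i\sum_aT_i(a)u_i(a)$. For fixed $T$ this has variance
\[
\sigma(T)^2=\sum_aQ(T(a)),\qquad Q(z)=\sum_iz_i^2+\rho\sum_{i\ne j}z_iz_j,
\]
where the last sum is over ordered pairs. Our assumption on $\rho$ gives $Q(z)\ge q_0\|z\|^2$ for some $q_0>0$.

Call $T$ \emph{$k$-simple} if there are non-empty sets $I_1,\dots,I_d\subseteq[n]$, with $\sum_j|I_j|=k$, such that each $T_i$ is a sum of $d+1$ products $z_1\otimes\dots\otimes z_d$ in which $z_j\ge0$ is supported on $I_j$. Put $C_0=d^2(d+1)q_0^{-1/2}$.

\begin{lemma}[Tests on subgames]
\label{lem:simple}
Fix $\eta>0$. W.h.p., for every $k$ and every $k$-simple test $T$,
\[
\langle T,u\rangle\le\sigma(T)\sqrt k\,\bigl[(1+\eta)\theta(k)+C_0\bigr].
\]
\end{lemma}

\begin{proof}
Fix the sets $I_j$. Let $F$ be the supremum of $\langle T,u\rangle$ over the corresponding tests with $\sigma(T)\le1$. The products making up $T_i$ are non-negative, so each has norm at most $\|T_i\|\le q_0^{-1/2}$. Lemma~\ref{lem:comparison}(i) gives
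\[
\E F\le d(d+1)q_0^{-1/2}\sqrt d\sum_j\sqrt{|I_j|}\le C_0\sqrt k .
\]
The probability that $F$ exceeds its mean by $(1+\eta)\sqrt k\,\theta(k)$ is at most $e^{-(1+\eta)^2k\theta(k)^2/2}$. There are at most $\binom{dn}k$ choices of the sets. The total failure probability is thus at most $\sum_ke^{-\eta k\theta(k)^2}$, which tends to zero.
\end{proof}

We next extend this bound to strategies with arbitrary supports by sampling. Sparse approximation of strategies by sampling is due to \citet{althofer} and \citet{lmm}. Here we correlate the samples of different players. As a result, their contributions to the variance add instead of multiplying.

Let $\xi_1,\dots,\xi_d\ge0$ be non-zero vectors, let $p_j\ge0$ be supported on $\supp(\xi_j)$, and let $h>0$. In the next two lemmas all sums over actions are restricted to these supports. Define
\begin{gather*}
\lambda_j(a_j)=\frac{\xi_j(a_j)}{\xi_j(a_j)+h},\qquad
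\omega(a)=1+\sum_j\frac h{\xi_j(a_j)},\qquad
T_i(a)=p_i(a_i)\prod_{j\ne i}\xi_j(a_j),\\
K=\sum_j\|\lambda_j\|_1,\qquad D=\sum_a\omega(a)Q(T(a)),\qquad P=\sum_j\|p_j\|_1 .
\end{gather*}

\begin{lemma}[Correlated sampling]
\label{lem:sampling}
On the event of Lemma~\ref{lem:simple}, for all such $\xi$, $p$ and $h$,
\[
\sum_iu_i(p_i,\xi_{-i})\le\sqrt{KD}\,\bigl[(1+\eta)\theta(K)+C_0\bigr].
\]
\end{lemma}

\begin{proof}
Hold the game fixed, and let $\E'$ denote expectation over the following experiment. Draw an exponential variable $U$ with mean $1$. Given $U$, keep each action $a_j\in\supp(\xi_j)$ of each player independently, with probability $\exp(-Uh/\xi_j(a_j))$. Averaging over $U$, an action is kept with probability $\lambda_j(a_j)$. All the components of a profile $a$ are kept with probability $1/\omega(a)$.

Let $k$ be the number of actions kept. Set $T'(a)=\omega(a)T(a)$ if all components of $a$ are kept, and $T'(a)=0$ otherwise. Then
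\[
\E'T'=T,\qquad \E'\sigma(T')^2=D,\qquad \E'k=K .
\]
Expanding the $d+1$ terms of $\omega$ shows that $T'$ is either zero or $k$-simple. By the Cauchy--Schwarz and Jensen inequalities,
\[
\E'\bigl[\sigma(T')\sqrt k\bigr]\le\sqrt{KD},\qquad
\E'\bigl[\sigma(T')\sqrt k\,\theta(k)\bigr]\le\sqrt{D\,\E'[k\theta(k)^2]}\le\sqrt{KD}\,\theta(K).
\]
Apply Lemma~\ref{lem:simple} to $T'$ and take expectations.
\end{proof}

The next lemma is deterministic. It is where negative correlation enters.

\begin{lemma}[Choice of scale]
\label{lem:scale}
Let $r=-\rho>0$, and put
\[
\beta=\frac r{8d^3},\qquad\gamma=\frac{r\beta}{8d},\qquad\Lambda=1+\Bigl(\frac{2d^2}\beta\Bigr)^{4d/r}.
\]
Let $\xi_1,\dots,\xi_d\ge0$ be non-zero, with $\|\xi_1\|\le1$ and $\|\xi_j\|=1$ for $j\ge2$. Write $s_j=\|\xi_j\|_1$, and suppose that $s:=s_1\ge s_j$ for all $j$. Then there is $h>0$ such that the vectors $p_j=\lambda_j+\beta s\,\xi_j$ satisfy
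\[
0\le p_j\le\Lambda s\,\xi_j,\qquad K\ge s^2/2,\qquad\sqrt{KD}\le P-\gamma s^2 .
\]
\end{lemma}

\begin{proof}
We look for $h$ in the interval $1/((\Lambda-1)s)\le h\le1/s$. For any such $h$, the first claim follows from $\lambda_j\le\xi_j/h$ and $\beta\le1$. The second follows from Cauchy--Schwarz:
\[
s^2\le\|\lambda_1\|_1\sum_{a_1}\xi_1(a_1)\bigl(\xi_1(a_1)+h\bigr)\le2K .
\]
For the third, put $c=\beta s$ and $t_i=\sum_{j\ne i}s_j$, and define
\[
\Psi(h)=\sum_it_i\langle p_i,\xi_i\rangle,\qquad\text{so that}\qquad\Psi'(h)=-\sum_it_i\|\lambda_i\|^2 .
\]

We first bound the square terms in $D$. For each $i$ we have $\omega(a)=1/\lambda_i(a_i)+\sum_{j\ne i}h/\xi_j(a_j)$. Since all $\|\xi_j\|\le1$,
\begin{align*}
\sum_a\omega(a)T_i(a)^2
&\le\sum_{a_i}\frac{p_i(a_i)^2}{\lambda_i(a_i)}+ht_i\|p_i\|^2\\
&\le\|\lambda_i\|_1+2cs_i+c^2(1+hs_i)+2ht_i\bigl(\|\lambda_i\|^2+c^2\bigr)\\
&\le\|\lambda_i\|_1+2cs_i+2dc^2+2ht_i\|\lambda_i\|^2 .
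\end{align*}
The last line uses $hs\le1$. As $P=K+c\sum_is_i$, the sum of these bounds over $i$ equals $2P-K+2d^2c^2-2h\Psi'(h)$.

We next bound the cross terms from below. For $i\ne j$, the inequalities $\omega(a)\ge1/\lambda_j(a_j)$ and $p_j\ge\lambda_j$ give
\[
\sum_a\omega(a)T_i(a)T_j(a)\ge\langle p_i,\xi_i\rangle\,s_j\prod_{l\ne i,j}\|\xi_l\|^2 .
\]
The product equals $1$ when $i=1$ or $j=1$. These ordered pairs contribute at least $t_1\langle p_1,\xi_1\rangle+s\sum_{i\ge2}\langle p_i,\xi_i\rangle\ge\Psi(h)/d$. The other pairs contribute non-negative amounts. Therefore
\begin{equation}
D\le2P-K+2d^2\beta^2s^2-2h\Psi'(h)-\frac rd\,\Psi(h).
\label{eq:D}
\end{equation}

Finally we choose $h$. The term $i=2$ gives $\Psi\ge t_2c\ge\beta s^2$. Since $\langle p_i,\xi_i\rangle\le s_i+c\le2s$, we also have $\Psi\le2d^2s^2$. So $\log\Psi$ varies by at most $\log(2d^2/\beta)$, while $\log h$ ranges over an interval that is $4d/r$ times as long. By the mean value theorem, some admissible $h$ satisfies $-h\Psi'(h)\le\frac r{4d}\Psi(h)$. For this $h$, \eqref{eq:D} yields
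\[
D\le2P-K+2d^2\beta^2s^2-\frac r{2d}\,\beta s^2=2P-K-2\gamma s^2 .
\]
Hence $\sqrt{KD}\le(K+D)/2\le P-\gamma s^2$.
\end{proof}

\subsection{Proofs for the threshold}
\label{app:threshold}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\gamma$ and $\Lambda$ from Lemma~\ref{lem:scale}, and set $\eta=\gamma/(8d\Lambda)$. Take $\varepsilon$ from Lemma~\ref{lem:br}. The number $\theta(\varepsilon n)$ does not depend on $n$, so we can decrease $\varepsilon$ to ensure that
\begin{equation}
C_0+4\le\eta\,\theta(\varepsilon n).
\label{eq:eps}
\end{equation}
We work on the events of Lemmas~\ref{lem:br} and~\ref{lem:simple}. The rest of the proof is deterministic.

\smallskip\noindent\emph{Step 1: normalisation.}
Let $x$ be a mixed profile. Both events are symmetric in the players, so we may assume that $\|x_1\|\le\dots\le\|x_d\|$. Put
\[
s_j=\frac1{\|x_j\|}\quad(j\ge2),\qquad s=s_1=\min\Bigl\{\frac1{\|x_1\|},\frac{s_2}\eta\Bigr\},\qquad\xi_j=s_jx_j .
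\]
These vectors meet the conditions of Lemma~\ref{lem:scale}, and $1\le s\le\sqrt n$. Let
\[
\ell=\lceil s^2\rceil,\qquad\theta=\theta(\ell),\qquad\Pi=\prod_js_j,\qquad\nu=\frac s\Pi=\prod_{j\ge2}\|x_j\| .
\]
Then $\ell\le2s^2$ and every $\xi_j$ lies in $S_\ell$. Lemma~\ref{lem:br}(i) gives $|u_i(x)|=|u_i(\xi)|/\Pi\le\sqrt2\,C_1\theta\nu$. For $d=2$ we also have $\|x_i\|\le\nu\le\theta\nu$. It thus suffices to prove that
\begin{equation}
\theta\nu\le C\bigl(R(x)+n^{-1/2}\bigr).
\label{eq:goal}
\end{equation}
If $\ell>\varepsilon n$, then $\theta\le\theta(\varepsilon n)$ and $\nu\le1/s_2\le1/(\eta s)\le\eta^{-1}\sqrt{2/(\varepsilon n)}$. So \eqref{eq:goal} holds in this case.

Assume from now on that $\ell\le\varepsilon n$. Take $h$ and $p$ from Lemma~\ref{lem:scale}. Note that $\|p_i\|_1\le\Lambda ss_i$, and hence $P\le d\Lambda s^2$.

\smallskip\noindent\emph{Step 2: what deviations offer.}
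Let $b_i=\max_{a_i}u_i(a_i,\xi_{-i})$. If $\|\xi_1\|=1$, Lemma~\ref{lem:br}(ii) gives $b_i\ge(1-\eta)\theta$ for every $i$. Otherwise $s_2=\eta s$. In that case we still have $b_1\ge(1-\eta)\theta$, while for $i\ge2$ we have $b_i\ge-\eta\theta$ and $\|p_i\|_1\le\eta\Lambda s^2$. In both cases,
\begin{equation}
\sum_i\|p_i\|_1b_i\ge\theta\bigl[(1-\eta)P-d\eta\Lambda s^2\bigr]\ge\theta\bigl[P-2d\eta\Lambda s^2\bigr].
\label{eq:lower}
\end{equation}

\smallskip\noindent\emph{Step 3: what the profile supplies.}
Since $K\ge s^2/2\ge\ell/4$, we have $\theta(K)\le\theta+2$. By \eqref{eq:eps}, $(1+\eta)\theta(K)+C_0\le(1+2\eta)\theta$. Lemmas~\ref{lem:sampling} and~\ref{lem:scale} now give
\begin{equation}
\sum_iu_i(p_i,\xi_{-i})\le(1+2\eta)\,\theta\,(P-\gamma s^2)\le\theta\bigl[P-\gamma s^2+2d\eta\Lambda s^2\bigr].
\label{eq:upper}
\end{equation}

\smallskip\noindent\emph{Step 4: the difference forces regret.}
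Subtract \eqref{eq:upper} from \eqref{eq:lower} and use $4d\eta\Lambda=\gamma/2$. Each difference $b_i-u_i(a_i,\xi_{-i})$ is non-negative, and $p_i\le\Lambda s\,\xi_i$. Hence
\begin{align*}
\frac\gamma2\,\theta s^2&\le\sum_i\sum_{a_i}p_i(a_i)\bigl[b_i-u_i(a_i,\xi_{-i})\bigr]\\
&\le\Lambda s\sum_i\sum_{a_i}\xi_i(a_i)\bigl[b_i-u_i(a_i,\xi_{-i})\bigr]=\Lambda s\,\Pi\,R(x).
\end{align*}
Thus $\theta\nu\le(2\Lambda/\gamma)R(x)$, which proves \eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:unprofitable}]
Set $R(x)=0$ in Theorem~\ref{thm:main} and use Remark~\ref{rem:security}. The bound on supports follows from $1\le|\supp(x_i)|\,\|x_i\|^2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:positive}]
For (i), condition on $a^*$ and $\bar u(a^*)$. Every other entry of $\bar u$ is then a normal variable conditioned to lie below a threshold, and the residuals keep their distribution. So each $u_i(a)$ with $a\ne a^*$ is stochastically smaller than a standard normal variable. By a union bound, w.h.p.\ none of the $d(n-1)$ deviations pays more than $\sqrt{2\log n}+1$. Now apply Remark~\ref{rem:surplus}.

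For (ii), \citet{bvv} prove that an $n\times n$ game with independent standard normal pay-offs w.h.p.\ has an equilibrium $x$ in which both supports have at most two elements. Then $\|x_j\|\ge1/\sqrt2$ and $x_j/\|x_j\|\in S_2$. Lemma~\ref{lem:br}(ii) with $\eta=1/2$ gives $u_i(x)\ge\theta(2)/(2\sqrt2)\ge\frac12\sqrt{\log n}$.
\end{proof}

\subsection{Proofs for the cost of zero-sum thinking}
\label{app:rules}

In this subsection $d=2$, and $x$ and $y$ denote vectors in $\R^n$. Call a non-zero $x\ge0$ \emph{$\delta$-safe} for a matrix $H$ if
\[
\|(H^\top x)_-\|\le\delta\sqrt n\,\|x\| .
\]
This property is unaffected by rescaling $x$.

\begin{lemma}[Nearly safe strategies are nearly maximin]
\label{lem:stability}
Let $H$ be an $n\times n$ standard Gaussian matrix, and let $x^H$ be the row player's maximin strategy for $H$. For every $\varepsilon>0$ there is $\delta>0$ such that w.h.p.\ $\|x^H\|\le2/\sqrt n$ and every $\delta$-safe mixed strategy $x$ satisfies $\|x-x^H\|\le\varepsilon/\sqrt n$.
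\end{lemma}

\begin{proof}
Fix a small $\zeta>0$. Let $Z$ be the set of non-negative unit vectors, and let $V$ consist of those $v\in Z$ with $\bigl|\|v\|_1-\sqrt{n/\pi}\bigr|\ge\zeta\sqrt n$. By the law of large numbers, $w(Z)=(1+o(1))\sqrt{n/2}$, and the vector $v_0=g_+/\|g_+\|$ has $\|v_0\|_1/\sqrt n\to1/\sqrt\pi$ in probability. So w.h.p.\ every $v\in V$ has $\|v-v_0\|\ge\zeta/2$. For $v\in Z$,
\[
\langle g,v\rangle\le\langle g_+,v\rangle=\|g_+\|\bigl(1-\tfrac12\|v-v_0\|^2\bigr).
\]
It follows that $w(V)\le(1-\zeta^2/8+o(1))\sqrt{n/2}$. Apply Lemma~\ref{lem:comparison}(ii) and concentration to the matrix $-H^\top$. W.h.p., every $v\in V$ satisfies
\[
\|(H^\top v)_-\|\ge\max_{z\in Z}\bigl(-z^\top H^\top v\bigr)>\zeta^2\sqrt n/12 .
\]
For a mixed strategy $x$, the unit vector $v=x/\|x\|$ has $\|v\|_1=1/\|x\|$. We may assume $\varepsilon\le1$. Taking $\zeta$ small enough and $\delta=\zeta^2/24$, we find that w.h.p.
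\begin{equation}
\bigl|n\|x\|^2-\pi\bigr|\le\varepsilon^2/8\qquad\text{for every $2\delta$-safe mixed strategy }x.
\label{eq:norm}
\end{equation}

By Remark~\ref{rem:security}, w.h.p.\ all coordinates of $H^\top x^H$ are at least $-\delta/\sqrt n$. Since $\sqrt n\,\|x^H\|\ge1$, the strategy $x^H$ is then $\delta$-safe, and \eqref{eq:norm} bounds its norm. Let $x$ be any $\delta$-safe mixed strategy. Non-negativity gives $\|x\|+\|x^H\|\le2\|x+x^H\|$, so the midpoint of $x$ and $x^H$ is $2\delta$-safe. By \eqref{eq:norm},
\[
\|x-x^H\|^2=2\|x\|^2+2\|x^H\|^2-4\Bigl\|\frac{x+x^H}2\Bigr\|^2\le\frac{\varepsilon^2}n.\qedhere
\]
\end{proof}

The strategies $x_1^M$, $x_2^M$, $x_1^m$ and $x_2^m$ equal $x^H$ for $H=A$, $B^\top$, $-B$ and $-A^\top$, respectively. We also note a continuity bound. Suppose that $A$ has operator norm at most $3\sqrt n$, that $\|x'\|,\|y'\|\le2/\sqrt n$, and that $\|x-x'\|,\|y-y'\|\le\varepsilon/\sqrt n$ with $\varepsilon\le1$. Then
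\begin{equation}
|x^\top Ay-x'^\top Ay'|\le15\varepsilon/\sqrt n .
\label{eq:continuity}
\end{equation}

We construct nearly safe strategies by approximate message passing. Using such an iteration to analyse the optimum of a random convex problem follows \citet{bm}. The limit theorem we need is the following special case of the Master Theorem of \citet[Section 2]{yang}.

\smallskip\noindent\textbf{Master Theorem.} \emph{Consider a fixed finite sequence of vectors in $\R^n$ that starts with the all-ones vector $\mathbf 1$. Each later vector is either a fixed Lipschitz function of earlier ones, applied coordinatewise, or a product $Wz$. Here $z$ is an earlier vector, and $W$ is one of finitely many independent matrices with independent $N(0,1/n)$ entries, or the transpose of one. Assign a random variable $Z^z$ to each vector $z$ as follows. Put $Z^{\mathbf 1}=1$, apply coordinatewise functions to the corresponding variables, and put}
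\begin{equation}
Z^{Wz}=\widehat Z^{Wz}+\sum_{z'}Z^{z'}\,\E\frac{\partial Z^z}{\partial\widehat Z^{W^\top z'}},
\label{eq:master}
\end{equation}
\emph{where the sum is over earlier products $W^\top z'$. The variables $\widehat Z$ are centred and jointly Gaussian, with $\E\widehat Z^{Wz}\widehat Z^{Wz'}=\E Z^zZ^{z'}$. Those belonging to different matrices are independent, and $W$ and $W^\top$ count as different. Then $\langle z,z'\rangle/n\to\E Z^zZ^{z'}$ in probability for any two vectors in the sequence.}

\begin{proof}[Proof of Theorem~\ref{thm:rules}]
If $Z,Z'$ are standard normal with correlation $c$, then $2\E Z_+Z'_+=J(c)$; this is the arc-cosine kernel of \citet{cs}. The formula for $J$ gives $J(c)-J(-c)=c$. In particular, $J(c)>c$ for $c<1$.

Put $W=A/\sqrt n$ and $\widetilde W=-B/\sqrt n$. We can write $\widetilde W=-\rho W+\sqrt{1-\rho^2}\,W'$, where $W'$ is an independent copy of $W$. Starting from $x^0=\mathbf 1$ and $y^{-1}=0$, define
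\begin{align*}
g^t&=W^\top x^t-y^{t-1}/\sqrt2,& y^t&=\sqrt2\,g^t_-,\\
h^t&=Wy^t+x^t/\sqrt2,& x^{t+1}&=\sqrt2\,h^t_+ .
\end{align*}
Define $\tilde g^t,\tilde y^t,\tilde h^t,\tilde x^t$ in the same way from $\widetilde W$. Use capital letters for the variables that the Master Theorem assigns to these vectors.

We claim that $G^t,H^t,\widetilde G^t,\widetilde H^t$ consist only of the Gaussian parts in \eqref{eq:master}, and have variance $1$. This follows by induction. At a standard normal argument, the maps $\sqrt2\,z_+$ and $\sqrt2\,z_-$ have second moment $1$ and expected derivatives $1/\sqrt2$ and $-1/\sqrt2$. So the correction in \eqref{eq:master} is $Y^{t-1}/\sqrt2$ for $W^\top x^t$, and $-X^t/\sqrt2$ for $Wy^t$. The recursion cancels both. For $\widetilde W$, the corrections from $W$ and $W'$ enter with weights $\rho^2$ and $1-\rho^2$, so they are cancelled in the same way. The covariances are therefore
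\begin{align*}
\E G^sG^t&=\E X^sX^t,&\E G^t\widetilde G^t&=-\rho\,\E X^t\widetilde X^t,\\
\E H^sH^t&=\E Y^sY^t,&\E H^t\widetilde H^t&=-\rho\,\E Y^t\widetilde Y^t .
\end{align*}

First let $c_t=\E G^tG^{t-1}$ for $t\ge1$. Then $\E H^tH^{t-1}=J(c_t)$ and $c_{t+1}=J(J(c_t))$. Hence $c_t\to1$. The same holds for the second iteration. Coordinatewise,
\[
\frac{A^\top x^t}{\sqrt n}=g^t+g^{t-1}_-\ge g^t-g^{t-1},\qquad
\frac{B\tilde y^t}{\sqrt n}=-\tilde h^t+\tilde h^{t-1}_+\ge\tilde h^{t-1}-\tilde h^t .
\]
Also $\|x^t\|^2/n$ and $\|\tilde y^t\|^2/n$ tend to $1$. So, for any $\delta>0$ and every large enough fixed $t$, w.h.p.\ $x^t$ is $\delta$-safe for $A$ and $\tilde y^t$ is $\delta$-safe for $B^\top$.

Next let $q_t=\E X^t\widetilde X^t$. Then $q_{t+1}=J(-\rho J(-\rho q_t))$. The map $q\mapsto J(-\rho q)$ is a contraction of $[0,1]$, so $q_t\to q=q(\rho)$.

For fixed $t\ge1$ we have $\E X^t=\E\widetilde Y^t=1/\sqrt\pi$. Hence, as $n\to\infty$,
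\[
\sqrt n\;u_1\Bigl(\frac{x^t}{\|x^t\|_1},\frac{\tilde y^t}{\|\tilde y^t\|_1}\Bigr)\to\mu_t:=\pi\,\E\bigl[(G^t+G^{t-1}_-)\,\sqrt2\,\widetilde G^t_-\bigr]
\]
in probability. As $t\to\infty$, the difference between $G^t+G^{t-1}_-$ and $G^t_+$ tends to zero in mean square. The correlation of $G^t$ with $-\widetilde G^t$ is $\rho q_t$. Therefore
\[
\mu_t\to\frac\pi{\sqrt2}J(\rho q)=\frac\pi{\sqrt2}\bigl(J(-\rho q)+\rho q\bigr)=\mu(\rho).
\]

Given $\varepsilon\in(0,1]$, take $\delta$ from Lemma~\ref{lem:stability}. Then fix $t$ so large that both vectors are $\delta$-safe w.h.p.\ and $|\mu_t-\mu(\rho)|<\varepsilon$. Lemma~\ref{lem:stability} and \eqref{eq:continuity} give $|\sqrt n\,u_1(x^M)-\mu(\rho)|\le16\varepsilon$ w.h.p. Player 2 is symmetric.

Finally, $x^m$ is the maximin profile of the game with pay-off matrices $(-B,-A)$. That game has the same distribution as $(A,B)$, which gives the second limit.
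\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:price}]
Write $\mu=\mu(\rho)$. By Theorem~\ref{thm:rules} and Remark~\ref{rem:security}, the denominator of $\Gamma$, multiplied by $\sqrt n$, tends to $2\mu$ in probability. The upper bound in (i) then follows from Corollary~\ref{cor:unprofitable}. Part (ii) follows from Proposition~\ref{prop:positive} and Remark~\ref{rem:surplus}, since no profile has a higher total pay-off than $a^*$.

For the lower bound in (i), put $\varepsilon=\mu/60<1$ and take $\delta$ from Lemma~\ref{lem:stability}. W.h.p.\ the conclusion of that lemma holds for both $-B$ and $-A^\top$, the bound \eqref{eq:continuity} applies, $u_1(x^m)\le-3\mu/(4\sqrt n)$, and $|v_i|<\min\{\delta,\mu\}/(2\sqrt n)$ for both $i$. We work on this event.

Suppose that a Nash equilibrium $(x,y)$ has a total surplus of at most $\delta/(2\sqrt n)$ over the security levels. Each player's surplus is non-negative, so each pay-off is at most $\delta/\sqrt n$. No deviation is profitable, so every coordinate of $Ay$ and of $B^\top x$ is at most $\delta/\sqrt n$. Since $\|x\|,\|y\|\ge1/\sqrt n$, it follows that $x$ is $\delta$-safe for $-B$ and $y$ is $\delta$-safe for $-A^\top$. The equilibrium is thus close to the minimax profile, and \eqref{eq:continuity} gives
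\[
u_1(x,y)\le u_1(x^m)+\frac{15\varepsilon}{\sqrt n}\le-\frac\mu{2\sqrt n}<v_1 .
\]
This is impossible at an equilibrium. So every equilibrium has a surplus above $\delta/(2\sqrt n)$.
\end{proof}

\subsection{Proof of the selection theorem}
\label{app:selection}

Put $\delta_n=8\sqrt{(\log n)/n}$.

\begin{lemma}[Maximin flattens both pay-offs]
\label{lem:flat}
Let $d=2$. W.h.p., $|u_i(x)|\le\delta_n$ for both players and every profile $x$ in which at least one player uses her maximin strategy.
\end{lemma}

\begin{proof}
By symmetry it suffices to bound the coordinates of $A^\top z$ and $B^\top z$, where $z=x_1^M$. By Lemma~\ref{lem:stability}, $\|z\|\le2/\sqrt n$ w.h.p.

Let $A_b$ be column $b$ of $A$, and let $z^b$ be the almost surely unique maximin strategy when this column is deleted. Then $\langle A_b,z^b\rangle/\|z^b\|$ is standard normal. So w.h.p.\ it is at most $2\sqrt{\log n}$ for every $b$. We always have $\langle A_b,z\rangle\ge v_1$. If this inequality is strict, the constraint from column $b$ is slack in the maximin linear programme. Deleting it then leaves $z$ optimal, so $z=z^b$. Hence w.h.p., for every $b$,
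\[
|\langle A_b,z\rangle|\le\max\bigl\{|v_1|,\,2\sqrt{\log n}\,\|z\|\bigr\}\le\delta_n/2 .
\]
Now write $B=\rho A+\sqrt{1-\rho^2}\,A'$, with $A'$ standard Gaussian and independent of $A$. By a union bound, w.h.p.\ every coordinate of $A'^\top z$ is at most $2\sqrt{\log n}\,\|z\|\le\delta_n/2$ in absolute value. The claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:selection}]
On the event of Lemma~\ref{lem:flat}, for every $\alpha$ and $x$,
\begin{equation}
\bigl|\Delta(\alpha,x)-(1-\alpha)\,\bar u(x)\bigr|\le2\delta_n .
\label{eq:advantage}
\end{equation}
Also, the gain from any deviation against $\bar x_{-i}$ differs by at most $2\delta_n$ from $1-\alpha$ times its gain against $x_{-i}$.

For (i), it follows that every $\alpha$-equilibrium has $(1-\alpha)R(x)\le4\delta_n$. Theorem~\ref{thm:main} then gives $(1-\alpha)\bar u(x)\le C(4\delta_n+n^{-1/2})$, and \eqref{eq:advantage} gives the bound on $\Delta$.

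For (ii), Proposition~\ref{prop:positive}(i) shows that every deviation from $a^*$ loses at least $(1-\alpha_0)c\sqrt{\log n}-2\delta_n$ against the population. This is positive for large $n$. By Remark~\ref{rem:surplus}, $\bar u(a^*)\ge\sqrt{2\log n}$ w.h.p., so \eqref{eq:advantage} gives the bound on $\Delta$.

Along an interior solution of \eqref{eq:replicator}, the derivative of $\log(\alpha/(1-\alpha))$ is $\kappa-\Delta$. It is bounded below by a positive number in (i), and above by a negative number in (ii). This proves the statements about convergence.
\end{proof}

\section{Supplementary result}
\label{app:supp}

Theorem~\ref{thm:main} depends on the players randomising independently. It has no counterpart for correlated equilibrium \citep{aumann}.

\begin{proposition}[Mediation]
For every $d\ge2$ and $-1/(d-1)<\rho<1$, w.h.p.\ some correlated equilibrium pays every player at least $\tau\sqrt{\log n}-1$.
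\end{proposition}

\begin{proof}
Let the mediator draw a profile uniformly from $\Omega=\{a:\bar u(a)\ge\tau\sqrt{\log n}\}$. Profiles belong to $\Omega$ independently, each with probability $n^{-1/2+o(1)}$. By the Chernoff bound, w.h.p.\ each set $\Omega_{i,b}=\{a\in\Omega:a_i=b\}$ has at least $n^{1/3}$ elements.

Fix $i$ and $b$, and condition on the values of $\bar u$ at the profiles with $a_i=b$. The average of $u_i(a)-\bar u(a)$ over $\Omega_{i,b}$ is then centred Gaussian, with variance at most $1/|\Omega_{i,b}|$. So is the average of $u_i(b',a_{-i})$ for each $b'\ne b$. By a union bound, w.h.p.\ all $dn^2$ of these averages lie in $[-1,1]$. Obeying any recommendation then pays at least $\tau\sqrt{\log n}-1$, while disobeying it pays at most $1$.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem[Alchian(1950)]{alchian}
Alchian, A. A. (1950). Uncertainty, evolution, and economic theory. \emph{Journal of Political Economy} 58, 211--221.

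\bibitem[Alth\"ofer(1994)]{althofer}
Alth\"ofer, I. (1994). On sparse approximations to randomized strategies and convex combinations. \emph{Linear Algebra and its Applications} 199, 339--355.

\bibitem[Aumann(1974)]{aumann}
Aumann, R. J. (1974). Subjectivity and correlation in randomized strategies. \emph{Journal of Mathematical Economics} 1, 67--96.

\bibitem[Aumann and Maschler(1972)]{am}
Aumann, R. J. and M. Maschler (1972). Some thoughts on the minimax principle. \emph{Management Science} 18, 54--63.

\bibitem[B\'ar\'any et~al.(2007)]{bvv}
B\'ar\'any, I., S. Vempala and A. Vetta (2007). Nash equilibria in random games. \emph{Random Structures and Algorithms} 31, 391--405.

\bibitem[Bayati and Montanari(2012)]{bm}
Bayati, M. and A. Montanari (2012). The LASSO risk for Gaussian matrices. \emph{IEEE Transactions on Information Theory} 58, 1997--2017.

\bibitem[Berg(2000)]{berg}
Berg, J. (2000). Statistical mechanics of random two-player games. \emph{Physical Review E} 61, 2327. arXiv:cond-mat/9910357.

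\bibitem[Berg and Engel(1998)]{be}
Berg, J. and A. Engel (1998). Matrix games, mixed strategies, and statistical mechanics. \emph{Physical Review Letters} 81, 4999.

\bibitem[Berg and Weigt(1999)]{bw}
Berg, J. and M. Weigt (1999). Entropy and typical properties of Nash equilibria in two-player games. \emph{Europhysics Letters} 48, 129.

\bibitem[Chinoy et~al.(2026)]{chinoy}
Chinoy, S., N. Nunn, S. Sequeira and S. Stantcheva (2026). Zero-sum thinking and the roots of US political differences. \emph{American Economic Review}.

\bibitem[Cho and Saul(2009)]{cs}
Cho, Y. and L. K. Saul (2009). Kernel methods for deep learning. \emph{Advances in Neural Information Processing Systems} 22.

\bibitem[Conlisk(1980)]{conlisk}
Conlisk, J. (1980). Costly optimizers versus cheap imitators. \emph{Journal of Economic Behavior and Organization} 1, 275--293.

\bibitem[Cosson and Massouli\'e(2026)]{cm}
Cosson, R. and L. Massouli\'e (2026). The value of random zero-sum games. arXiv:2601.07759.

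\bibitem[Friedman(1953)]{friedman}
Friedman, M. (1953). \emph{Essays in Positive Economics}. University of Chicago Press.

\bibitem[Gordon(1985)]{gordon}
Gordon, Y. (1985). Some inequalities for Gaussian processes and applications. \emph{Israel Journal of Mathematics} 50, 265--289.

\bibitem[Hargreaves Heap and Seven(2026)]{hs}
Hargreaves Heap, S. and M. M. Seven (2026). How damaging is zero-sum thinking to an agent's interests when the world is positive-sum? arXiv:2604.19359.

\bibitem[Harsanyi(1966)]{harsanyi}
Harsanyi, J. C. (1966). A general theory of rational behavior in game situations. \emph{Econometrica} 34, 613--634.

\bibitem[Kalai and Kalai(2013)]{kk}
Kalai, A. and E. Kalai (2013). Cooperation in strategic games revisited. \emph{Quarterly Journal of Economics} 128, 917--966.

\bibitem[Ledoux and Talagrand(1991)]{lt}
Ledoux, M. and M. Talagrand (1991). \emph{Probability in Banach Spaces}. Springer.

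\bibitem[Lipton et~al.(2003)]{lmm}
Lipton, R. J., E. Markakis and A. Mehta (2003). Playing large games using simple strategies. \emph{Proceedings of the 4th ACM Conference on Electronic Commerce}, 36--41.

\bibitem[McLennan and Berg(2005)]{mb}
McLennan, A. and J. Berg (2005). Asymptotic expected number of Nash equilibria of two-player normal form games. \emph{Games and Economic Behavior} 51, 264--295.

\bibitem[Porter et~al.(2008)]{pns}
Porter, R., E. Nudelman and Y. Shoham (2008). Simple search methods for finding a Nash equilibrium. \emph{Games and Economic Behavior} 63, 642--662.

\bibitem[Rinott and Scarsini(2000)]{rs}
Rinott, Y. and M. Scarsini (2000). On the number of pure strategy Nash equilibria in random games. \emph{Games and Economic Behavior} 33, 274--293.

\bibitem[Yang(2020)]{yang}
Yang, G. (2020). Tensor programs III: Neural matrix laws. arXiv:2009.10685.

\bibitem[Zhou(2026)]{zhou}
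Zhou, H. (2026). Equilibrium fluctuations and exact ties in random matrix games. arXiv:2611.38719.

\end{thebibliography}

\end{document}
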